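\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\Box$\par\medskip}
\numberwithin{theorem}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\lct}{\mathrm{lct}}

\begin{document}
\pagestyle{plain}

\title{The log canonical threshold of the big diagonal\\ of a smooth surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the log canonical threshold of the big diagonal in the $n$-th
power of a smooth surface, for every $n$. This corrects one conjecture of
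Scala and proves another: the isospectral Hilbert scheme is canonical exactly
for $n\le 7$ and log canonical exactly for $n\le 8$. In every dimension, we
also find the asymptotics of the threshold of the ideal generated by the
alternating polynomials.
\end{abstract}

\section{Statement of the main result}

The log canonical threshold measures the singularities of an ideal by
comparing its orders of vanishing with discrepancies (see \cite{KM}).

Let $Z$ be a normal $\qq$-Gorenstein complex variety. A prime divisor $E$ on
a resolution $\pi:Z'\to Z$ defines a valuation $v$ of the function field. Its
\emph{log discrepancy} $A_Z(v)$ is one plus the coefficient of $E$ in
$K_{Z'}-\pi^*K_Z$. The variety $Z$ is \emph{canonical} if $A_Z(v)\ge 1$ for
all such $v$, and \emph{log canonical} if $A_Z(v)\ge 0$ for all such $v$. When
$Z$ is smooth, the \emph{log canonical threshold} of a nonzero proper ideal
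sheaf $I$ is
$$\lct(Z,I)=\min_v \frac{A_Z(v)}{v(I)},$$
and the minimum is attained on any log resolution of $I$.

Let $X$ be a smooth complex surface and let $n\ge 2$. The \emph{big diagonal}
$\Delta\subset X^n$ is the reduced subscheme on which at least two of the
points coincide. Let $\tau_n$ be the sum of the first $n$ terms of
$$0,\ 1,1,\ 2,2,2,\ 3,3,3,3,\ \cdots,$$
the list of the degrees of the monomials in two variables.

\begin{theorem}\label{main}
The threshold $\lct(X^n,I_\Delta)$ is equal to
$$c_n=\begin{cases}
\dfrac{2n-2}{\tau_n}&\text{if $n$ is not a triangular number,}\\[3mm]
\dfrac{1}{\tau_n}\Big(2n-2-\dfrac{2}{2k-1}\Big)&\text{if } n=\dfrac{k(k+1)}2 .
\end{cases}$$
\end{theorem}

The first values are
$$\begin{array}{c|ccccccccc}
n&2&3&4&5&6&7&8&9&10\\ \hline
c_n&2&5/3&3/2&4/3&6/5&12/11&1&16/17&31/35
\end{array}$$

This threshold governs the singularities of the \emph{isospectral Hilbert
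scheme} $B^n$, the reduced fiber product of $X^n$ and the Hilbert scheme
$X^{[n]}$ over the symmetric power. Haiman \cite{Hai} showed, in his proof of
the $n!$ conjecture, that $B^n$ is normal and Gorenstein. Scala \cite{Sca}
proved that $B^n$ is canonical for $n\le 5$, log canonical for $n\le 7$, and
not log canonical for $n\ge 9$. The last assertion comes from his upper bound
$\lct(X^n,I_\Delta)\le (2n-2)/\tau_n$, and he proposed two statements.

\medskip\noindent
{\bf Conjectures (Scala)}: (a) This upper bound is an equality. (b) $B^n$ is
canonical if and only if $n\le 7$, and log canonical if and only if $n\le 8$.
\medskip

By Theorem \ref{main}, (a) is true precisely when $n$ is not triangular. The
correction at the triangular numbers is too small to affect (b).

\begin{corollary}\label{hilb}
The variety $B^n$ has canonical (equivalently, rational) singularities if and
only if $n\le 7$. It is log canonical if and only if $n\le 8$. The divisor
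$\partial\subset X^{[n]}$ of nonreduced subschemes has log canonical threshold
$c_n/2$.
\end{corollary}

For $X=\cc^2$, the ideal $I_\Delta$ is generated by the polynomials which are
alternating under the symmetric group $\mathfrak{S}_n$. Let $J_{n,d}$ be the
ideal generated by the alternating polynomials on $(\cc^d)^n$. Products of two
such polynomials define the center of the blow-up which produces the principal
component of the Hilbert scheme from the symmetric power \cite{ES}. For $d=1$
the threshold is that of the braid arrangement, namely $2/n$ (see \cite{Mus}).
For $d\ge 3$ we do not obtain the exact value, but we find its leading term.

\begin{theorem}\label{asym}
For fixed $d\ge 2$ and $n\to\infty$,
$$\lct\big((\cc^d)^n,J_{n,d}\big)=\frac{d+1}{(d!\,n)^{1/d}}\,\big(1+O(n^{-1/d})\big).$$
\end{theorem}

In \S 2 we reduce to the plane, and in \S 3 we exhibit divisors with ratio at
most $c_n$. The lower bound occupies \S\S 4,5,6. We choose a divisor which
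computes the threshold and is fixed by $\mathfrak{S}_n$, and regard it as a
configuration of $n$ points over a discrete valuation ring. We then thicken the
points to discs and follow the order of the ideal as the radius varies. Its
derivative is controlled by combining two known ideas: differentiation with
respect to parameters, as used by Ein, K\"uchle and Lazarsfeld \cite{EKL}, and
Castelnuovo's estimate for points in uniform position \cite{Har}. Corollary
\ref{hilb} is deduced in \S 7, and Theorem \ref{asym} is proved in \S 8.

\section{The diagonal ideal}

Let $z$ stand for the coordinates on $\cc^d$, and let $b=(b_1,\cdots,b_n)$
stand for those on $(\cc^d)^n$. The ideal $J=J_{n,d}$ is generated by the
determinants $\det(P_l(b_i))$, where $P_1,\cdots,P_n$ are monomials in $z$. It
is homogeneous and $\mathfrak{S}_n$-stable, and its zero set is the big
diagonal. If $\OO$ is an algebra over the coordinate ring of $(\cc^d)^n$, then
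$J\OO$ is the ideal of $n\times n$ minors of the evaluation map
\begin{equation}\label{ev}
\OO[z]\to\OO^n,\qquad P\mapsto (P(b_1),\cdots,P(b_n)).
\end{equation}
So $J\OO$ does not change when one invertible affine transformation with
coefficients in $\OO$ is applied to all the $b_i$.

For $d=2$ we write $z=(x,y)$ and $b_i=(x_i,y_i)$. In this case $J$ is radical
(\cite{Hai}, Corollary 3.8.3), and hence $J=I_\Delta$. Every analytic germ of
the pair $(X^n,\Delta)$ is a germ of the corresponding pair for $\cc^2$, and
conversely. It is therefore enough to prove Theorem \ref{main} for $J_{n,2}$.
If $n=2$, the diagonal is smooth of codimension $2$ and the threshold is
$c_2=2$. From now on $n\ge 3$, and $A(v)$ denotes the log discrepancy on
$(\cc^d)^n$.

\section{Two blow-ups}

First blow up the small diagonal $b_1=\cdots=b_n$ of $(\cc^2)^n$. The
exceptional divisor has $A(v)=2n-2$. After translating all the points by
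$-b_1$, we see from (\ref{ev}) that $v(J)\ge\tau_n$. This gives Scala's bound
$(2n-2)/\tau_n$.

Now let $n=k(k+1)/2$. The second blow-up makes the points nearly collinear as
they collide. Introduce coordinates $x_1,y_1,\theta,X_2,\cdots,X_n,
Z_3,\cdots,Z_n$ by
$$x_i=x_1+X_i,\qquad y_i=y_1+\theta X_i+Z_i,$$
where $X_1=Z_1=Z_2=0$. These formulas define a birational morphism
$\cc^{2n}\to(\cc^2)^n$ with Jacobian $\pm X_2$. Let $v$ be the valuation of the
weighted blow-up in which the $X_i$ have weight $k-1$ and the $Z_i$ have weight
$k$. Adding the order of the Jacobian to the sum of the weights, we get
$$A(v)=n(k-1)+(n-2)k=(2k-1)(n-1)-1.$$

By (\ref{ev}), we may compute $v(J)$ with the points $(X_i,Z_i)$. The $n$
monomials of degree less than $k$ have weight at most $k(k-1)$, and all the
others have weight at least $k(k-1)$. So any $n$ distinct monomials have total
weight at least $(2k-1)\tau_n/2$. Thus $v(J)\ge (2k-1)\tau_n/2$ and
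$A(v)/v(J)\le c_n$. In both cases we have shown
\begin{equation}\label{upper}
\lct\big((\cc^2)^n,J\big)\le c_n.
\end{equation}

\section{A symmetric divisor}

In this section and the next, $d\ge 2$ is arbitrary. The following lemma is an
instance of equivariant tie-breaking (compare \cite{Pro}).

\begin{lemma}\label{sym}
The threshold of $J$ is computed by an $\mathfrak{S}_n$-invariant divisorial
valuation.
\end{lemma}

\begin{proof}
Take a projective log resolution $\pi:Z'\to(\cc^d)^n$ of $J$ which is
equivariant for $\mathfrak{S}_n\times\cc^*$ and is an isomorphism off the big
diagonal \cite{Kol}. Write $J\OO_{Z'}=\OO(-N)$ with $N=\sum N_iE_i$. The $E_i$
are exactly the exceptional divisors; let $\nu_i$ be their log discrepancies.
Blow up the strata of $\bigcup E_i$ in order of increasing dimension.
Afterwards, distinct components coming from strata of the same dimension are
disjoint. So we may assume that distinct $E_i$ in one $\mathfrak{S}_n$-orbit
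are disjoint.

Choose an invariant $\qq$-divisor $F=\sum f_iE_i$ such that $-F$ is
$\pi$-ample. Ampleness is an open condition, so we can arrange that, among the
orbits which minimize $\nu_i/N_i$, exactly one maximizes $f_i/N_i$. For a small
rational $\eta>0$, the minimum $c'>0$ of the numbers $(\nu_i-\eta f_i)/N_i$ is
attained on this orbit only. The divisor
$$D=\sum (c'N_i+\eta f_i+1-\nu_i)E_i$$
has coefficient $1$ on this orbit and smaller coefficients elsewhere. Moreover
$\pi_*D=0$, and $-(K_{Z'}+D)\sim_\qq -c'N-\eta F$ is $\pi$-ample.

Under these hypotheses the Koll\'ar--Shokurov theorem (\cite{KM}, Theorem 5.48)
says that the union of the components with coefficient at least $1$ is
connected near each fiber of $\pi$. Every $\pi(E_i)$ is a closed cone, so every
$E_i$ meets the fiber over the origin. Hence the orbit consists of one divisor.
\end{proof}

Fix such a valuation $v$. Let $\OO$ be its valuation ring, $t$ a uniformizer
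and $\kappa$ the residue field. The $b_i$ are points of $\OO^d$. The group
$\mathfrak{S}_n$ acts on $\OO$, and hence on $\kappa$. It acts semilinearly on
$n$-tuples with coefficients in $\kappa$, by acting on the coefficients and
permuting the entries. We call a $\kappa$-subspace \emph{symmetric} if it is
stable under this action. For $U,W\subset\kappa^n$, let $U*W$ be the span of
the coordinatewise products.

\begin{lemma}\label{cast}
If $U,W\subset\kappa^n$ are nonzero symmetric subspaces, then
$$\dim U*W\ge\min(n,\ \dim U+\dim W-1).$$
\end{lemma}

\begin{proof}
Some set of $\dim U$ coordinates is linearly independent on $U$. By symmetry,
every such set is, and the same holds for $W$. Let $s$ be the right-hand side
and let $i\le s$. Split $\{1,\cdots,s\}\setminus\{i\}$ into two parts, of sizes
less than $\dim U$ and less than $\dim W$. Choose $u\in U$ vanishing on the
first part and $w\in W$ vanishing on the second, with $u_i=w_i=1$. The $s$
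products obtained in this way project to the standard basis of $\kappa^s$.
\end{proof}

Let $\DD$ be the module of $\cc$-derivations of $\OO$ which preserve $t\OO$.
It is stable under $\mathfrak{S}_n$, and $v(\xi f)\ge v(f)$ for $\xi\in\DD$
and $f\in\OO$. If $t,t_2,\cdots,t_{dn}$ are local coordinates at a general
point of the divisor, then $t\partial_t,\partial_{t_2},\cdots,\partial_{t_{dn}}$
is a basis of $\DD$. The map $\xi\mapsto(\xi b_1,\cdots,\xi b_n)$ embeds $\DD$
in $\OO^{dn}$, and its determinant is $t$ times the Jacobian of $\pi$.
Therefore
\begin{equation}\label{colength}
A(v)=\mathrm{length}\,(\OO^{dn}/\DD).
\end{equation}

\section{Thickening the points}

Split the coordinates as $z=(x,y)$, where $y$ is a group of $f\ge 1$
variables, and write $b_i=(x_i,y_i)$. We thicken the points in the
$y$-directions only. For Theorem \ref{main} we will take $d=2$ and $f=1$. For
Theorem \ref{asym} we will take $f=d$, so that there is no $x$.

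Let $R=\OO[x,y]$. For $P\in R$ write
$$P(x_i,y_i+Y)=\sum_{\alpha\in\nn^f}P_{i,\alpha}Y^\alpha=\sum_{j\ge 0}P_i^{(j)}(Y),$$
where $P_i^{(j)}$ is homogeneous of degree $j$, and put
$P^{(j)}=(P_1^{(j)},\cdots,P_n^{(j)})$. Consider the infinite matrix
$(P_{i,\alpha})$, with rows $P\in R$ and columns $(i,\alpha)$. Given a real
number $r\ge 0$, the \emph{weight} of a minor is its valuation plus
$r\sum|\alpha|$, where the sum runs over its columns. Let $S_m(r)$ be the least
weight of an $m\times m$ minor.

The powers of one $y$-variable, expanded at $b_1$, give minors equal to $1$.
So $S_m(r)$ is finite and $S_m(0)=0$. As a minimum of affine functions with
coefficients in $\nn$, the function $S_m$ is continuous and piecewise linear
with finitely many pieces. By (\ref{ev}),
\begin{equation}\label{infty}
S_n(r)=v(J)\qquad\text{for } r\ge v(J).
\end{equation}

To find the slope of $S_m$, fix an irrational number $r>0$. Define the
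\emph{level} of $P$ by
$$\ell(P)=\min_{i,\alpha}\,\big(v(P_{i,\alpha})+|\alpha|r\big).$$
A finite level can be written in only one way as $a+jr$ with $a,j\in\nn$. We
then call $t^{-a}P^{(j)}$ mod $t$ the \emph{leading vector} of $P$. It is an
$n$-tuple of forms of degree $j$ over $\kappa$.

Let $W_j(\sigma)$ consist of $0$ and the leading vectors of degree $j$ of the
polynomials of level at most $\sigma$. Multiplication by $t$ raises the level
by one and keeps the leading vector. It follows that $W_j(\sigma)$ is a
$\kappa$-subspace. It is symmetric, as one sees by letting $\mathfrak{S}_n$ act
on the coefficients of $P$.

The set of levels is discrete. Extending bases level by level, we choose
$P_1,P_2,\cdots\in R$ with levels
$$\mu_1\le\mu_2\le\cdots,\qquad \mu_l=a_l+j_lr,$$
such that for every $\sigma$ the leading vectors of the $P_l$ with
$\mu_l\le\sigma$ form a basis of $\bigoplus_jW_j(\sigma)$.

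\begin{lemma}\label{basis}
{\rm (1)} For $g_l\in\OO$, we have $\ell(\sum g_lP_l)=\min_l(v(g_l)+\mu_l)$.

{\rm (2)} Every $P\in R$ is the sum of an $\OO$-linear combination of the $P_l$
with $\mu_l\le\sigma$ and a polynomial of level greater than $\sigma$.

{\rm (3)} $S_m(r)=\mu_1+\cdots+\mu_m$ and $S_m'(r)=j_1+\cdots+j_m$.
\end{lemma}

\begin{proof}
In (1), the terms of least level have linearly independent leading vectors of
the same degree. For (2), suppose that $\ell(P)=a+jr\le\sigma$. We can cancel
the leading vector of $P$ with a combination of the $t^{a-a_l}P_l$ for which
$j_l=j$ and $a_l\le a$. This raises the level, and after finitely many steps
the level exceeds $\sigma$.

The weight of a minor is at least the sum of the levels of its rows. By (2)
and multilinearity, the sequence $P_l$ is infinite (because every $S_m(r)$ is
finite), and $S_m(r)\ge\mu_1+\cdots+\mu_m$. For the reverse inequality take the
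rows $P_1,\cdots,P_m$. For each $j$, choose columns with $|\alpha|=j$ on which
those of their leading vectors that have degree $j$ form an invertible matrix.
An entry in row $l$ with $|\alpha|\ne j_l$ has weight greater than $\mu_l$,
since $r$ is irrational. So the chosen minor has weight exactly $\sum\mu_l$.
Finally, only one affine function with integer coefficients takes the value
$\sum a_l+r\sum j_l$ at $r$. This identifies the slope.
\end{proof}

Next we bring in the derivations. Let
$$\Lambda=\{(\xi y_1,\cdots,\xi y_n)\ :\ \xi\in\DD,\ \xi x_1=\cdots=\xi x_n=0\}\subset(\OO^f)^n.$$
This is a submodule of finite colength. Let $t^{w_1},\cdots,t^{w_{fn}}$ be its
elementary divisors, with $w_1\le\cdots\le w_{fn}$, and put
$$p(r)=\#\{l:w_l<r\}.$$
Write $r=s+\varepsilon$ with $s\in\nn$ and $0<\varepsilon<1$. Let
$U\subset(\kappa^f)^n$ be the reduction modulo $t$ of
$t^{-s}(\Lambda\cap t^s\OO^{fn})$. It is a symmetric subspace of dimension
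$p(r)$. An element $u\in U$ acts on $n$-tuples of forms by directional
derivatives:
$$u\cdot w=(\partial_{u_1}w_1,\cdots,\partial_{u_n}w_n).$$

\begin{lemma}\label{key}
For $j\ge 1$ and every $\sigma$, we have
$U\cdot W_j(\sigma)\subset W_{j-1}(\sigma-\varepsilon)$.
\end{lemma}

\begin{proof}
Let $u\in U$ be represented by $\xi\in\DD$, so that $\xi x_i=0$ and
$\xi y_i\in t^s\OO^f$. Let $P$ have level $\lambda=a+jr\le\sigma$ and leading
vector $w$. Define $Q\in R$ by applying $\xi$ to the coefficients of $P$. The
chain rule gives, for all $i$ and $l$,
$$Q_i^{(l)}=\xi\big(P_i^{(l)}\big)-\partial_{\xi y_i}P_i^{(l+1)}.$$
The coefficients of the first term have valuation at least $\lambda-lr$. Those
of the second have valuation at least
$s+\lambda-(l+1)r=\lambda-\varepsilon-lr$. Hence
$$\ell(Q)\ge\lambda-\varepsilon=(a+s)+(j-1)r,$$
and $t^{-a-s}Q^{(j-1)}\equiv -u\cdot w$ modulo $t$.
\end{proof}

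\section{The threshold}

We can now prove that $A(v)\ge c_n\,v(J)$ when $d=2$. Take $f=1$.

By symmetry, the numbers $v(x_i-x_j)$ and $v(y_i-y_j)$ do not depend on the
pair $i\ne j$. Exchanging $x$ and $y$ if necessary, we assume that
$$\rho:=v(x_i-x_j)\le v(y_i-y_j).$$
For $\xi\in\DD$, both $(\xi x_i)_i$ and $(\xi y_i)_i$ lie in
$\OO\cdot(1,\cdots,1)+t^\rho\OO^n$. So the projection of $\DD$ to the
$x$-coordinates has colength at least $(n-1)\rho$, and $w_2\ge\rho$. The kernel
of this projection is $\Lambda$. From (\ref{colength}) we obtain
\begin{equation}\label{cost}
A(v)\ge n\rho+w_3+\cdots+w_n,\qquad w_3\ge\rho .
\end{equation}
We will estimate the value of $S_n$ at $w_3$, and then its slope beyond $w_3$.

\begin{lemma}\label{mono}
If $M$ is a set of $m$ monomials $x^ay^j$ with $a<n$, then
$$S_m(r)\le\sum_{x^ay^j\in M}(a\rho+jr).$$
\end{lemma}

\begin{proof}
To $x^ay^j\in M$ attach the row $(x-x_1)\cdots(x-x_a)y^j$ and the column
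$(a+1,j)$. The entry in the row of $x^ay^j$ and the column of $x^{a'}y^{j'}$
vanishes unless $a'\ge a$ and $j'\le j$. So the matrix is triangular for a
suitable ordering of $M$. Its diagonal entries have valuation $a\rho$.
\end{proof}

\begin{proposition}\label{slope}
Let $r>0$ be irrational with $p=p(r)\ge 1$, and let $m\le n+1$. There are
integers $m_j\ge 0$ with $\sum m_j=m$ and $S_m'(r)=\sum jm_j$, such that
\begin{equation}\label{gap}
m_{j-1}\ge m_j+p-1\qquad\text{whenever } j\ge 1 \text{ and } m_j>0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $m_j=\#\{l\le m:j_l=j\}$ and $e=\mu_m$. The formula for the slope is Lemma
\ref{basis}. By the choice of the $P_l$,
$$\dim W_j(e-\varepsilon)\le m_j\le\dim W_j(e).$$
Since $f=1$, we may regard each $W_j(\sigma)$ as a subspace of $\kappa^n$.
Lemma \ref{key} then says that $U*W_j(e)\subset W_{j-1}(e-\varepsilon)$. If
$m_j>0$, Lemma \ref{cast} gives $m_{j-1}\ge\min(n,m_j+p-1)$. If moreover
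$m_{j-1}\ge n$, then $m_j=1$, and (\ref{gap}) holds because $p\le n$.
\end{proof}

For $r>w_n$ we have $p=n$, and (\ref{gap}) forces $S_n'(r)=0$. Together with
(\ref{infty}), this yields
\begin{equation}\label{end}
v(J)=S_n(w_n).
\end{equation}

\begin{lemma}\label{comb}
Let $n\ge 8$ and $3\le p\le n$. If integers $m_j\ge 0$ with sum $n$ satisfy
(\ref{gap}), then $c_n\sum jm_j\le n-p$.
\end{lemma}

\begin{proof}
Put $\gamma_\nu=(2\nu-2)/\tau_\nu$. This sequence is nonincreasing, because
$\tau_\nu/(\nu-1)$ is the running average of a nondecreasing sequence. In
particular $c_n\le\gamma_n\le\gamma_8=1$.

Let $G=\sum jm_j$, and let $q$ be the largest index with $m_q>0$. The case
$q=0$ is trivial. If $q$ is $1$ or $2$, then $m_1>m_2$ and
$$n-p\ge 2m_1+m_2-1\ge m_1+2m_2=G,$$
which suffices.

For $q\ge 3$ we use the following fact: if $m_0'>\cdots>m_q'\ge 1$ have sum
$\nu$, then $\sum jm_j'\le\tau_\nu/2$. To see this, write $m_j'=(q+1-j)+u_j$
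with $u_0\ge\cdots\ge u_q\ge 0$, and put $T=(q+1)(q+2)/2$. The sum
$\sum j(q+1-j)$ is the total $y$-degree of the monomials of degree at most $q$,
so it equals $\tau_T/2$. As $u_j$ is nonincreasing, $\sum ju_j\le q(\nu-T)/2$.
The fact follows because $\tau_\nu\ge\tau_T+q(\nu-T)$.

Now put $m_0'=m_0-p+1$, $m_1'=m_1-1$, $m_q'=m_q+1$, and $m_j'=m_j$ for the
other indices. Since $p\ge 3$ and $q\ge 3$, this sequence is strictly
decreasing. Its sum is $\nu=n-p+1$. Therefore
$$G\le\sum jm_j'\le\frac{\tau_\nu}2=\frac{n-p}{\gamma_\nu}\le\frac{n-p}{c_n}.$$
\end{proof}

For $4\le n\le 7$ we have $c_n>1$, and the conclusion of Lemma \ref{comb} fails
when $p=n-1$. We compensate by averaging $S_n$ with its neighbors. Define
$$\Phi=\begin{cases}
c_nS_n&\text{if $n=3$ or $n\ge 8$,}\\
(2-c_n)S_n+(c_n-1)(S_{n-1}+S_{n+1})&\text{if $4\le n\le 7$.}
\end{cases}$$
By Lemma \ref{basis} and continuity, $S_{n-1}+S_{n+1}\ge 2S_n$. So
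$\Phi\ge c_nS_n$ in all cases.

\begin{proposition}\label{phi}
{\rm (1)} $\Phi'(r)\le n-p(r)$ for irrational $r$ between $w_3$ and $w_n$.

{\rm (2)} $\Phi(r)\le n\rho+(n-2)r$ for $r\ge\rho$.
\end{proposition}

\begin{proof}
(1) Here $3\le p\le n-1$, so there is nothing to prove for $n=3$. For $n\ge 8$,
combine Proposition \ref{slope} and Lemma \ref{comb}.

Let $4\le n\le 7$ and $n-1\le m\le n+1$. In Proposition \ref{slope} we must
have $m_j=0$ for $j\ge 2$, since otherwise $m\ge 1+3+5=9$. Hence
$S_m'(r)=m_1\le\lfloor (m-p+1)/2\rfloor$. For $n-p=1,2,3,4$, this bounds
$\Phi'(r)$ by
$$1,\qquad 2c_n-1,\qquad c_n+1,\qquad 3c_n-1$$
respectively. Each bound is at most $n-p$, because $c_n\le 3/2$.

(2) We apply Lemma \ref{mono}. Write $r=\rho+\eta$ with $\eta\ge 0$. The claim
is
\begin{equation}\label{goal}
\Phi(r)\le(2n-2)\rho+(n-2)\eta .
\end{equation}

Suppose first that $n\ge 8$ is not triangular, say $n=k(k+1)/2+l$ with
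$1\le l\le k$. Let $M$ consist of the monomials of degree less than $k$
together with $x^k,x^{k-1}y,\cdots,x^{k-l+1}y^{l-1}$. Then
$S_n(r)\le\tau_n\rho+G\eta$, where
$$G=\frac{\tau_n-l(k+1-l)}2\le\frac{\tau_n-k}2\le\frac{(n-2)\tau_n}{2n-2}.$$
The last step uses $\tau_n\le k(n-1)$. Multiplying by $c_n$ gives (\ref{goal}).

Suppose next that $n=k(k+1)/2$ with $k\ne 3$. The monomials of degree less than
$k$ give $\Phi(r)\le c_n\tau_n(\rho+\eta/2)$. Replacing $y^{k-1}$ by $x^k$
gives a second affine upper bound. By the definition of $c_n$, both bounds
agree with the right-hand side of (\ref{goal}) at $\eta=\rho/(k-1)$. The slope
of the first is
$$\frac{c_n\tau_n}2=n-1-\frac1{2k-1}\ge n-2,$$
so it proves (\ref{goal}) to the left of this point. The slope of the second is
smaller by $c_n(k-1)\ge c_n\tau_n/(n-1)\ge 1$, and hence is at most $n-2$. So
the second bound proves (\ref{goal}) to the right.

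Finally let $4\le n\le 7$. The initial segments of the list
$1,x,y,x^2,xy,y^2,x^3,x^2y$ give
$$\begin{array}{lll}
S_3\le 2\rho+\eta,\quad&S_4\le 4\rho+\eta,\quad&S_5\le 6\rho+2\eta,\\
S_6\le 8\rho+4\eta,\quad&S_7\le 11\rho+4\eta,\quad&S_8\le 14\rho+5\eta .
\end{array}$$
Replacing $y^2$ by $x^3$ also gives $S_6\le 9\rho+2\eta$. A weighted average of
the two bounds for $S_6$ is $S_6\le(33\rho+14\eta)/4$. We use this last bound
when $n=6$, and the displayed bounds everywhere else. The results are
$$\begin{array}{ll}
n=4:\quad&\Phi=\frac12S_4+\frac12(S_3+S_5)\le 6\rho+2\eta,\\[1mm]
n=5:&\Phi=\frac23S_5+\frac13(S_4+S_6)\le 8\rho+3\eta,\\[1mm]
n=6:&\Phi=\frac45S_6+\frac15(S_5+S_7)\le 10\rho+4\eta,\\[1mm]
n=7:&\Phi=\frac{10}{11}S_7+\frac1{11}(S_6+S_8)\le 12\rho+\frac{49}{11}\eta,
\end{array}$$
and each of them implies (\ref{goal}).
\end{proof}

By (\ref{end}), Proposition \ref{phi} and (\ref{cost}),
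\begin{align*}
c_n\,v(J)\le\Phi(w_n)&\le\Phi(w_3)+\int_{w_3}^{w_n}\big(n-p(r)\big)\,dr\\
&\le n\rho+(n-2)w_3+\sum_{l=4}^n(w_l-w_3)\\
&=n\rho+w_3+\cdots+w_n\ \le\ A(v).
\end{align*}
Since $v$ computes the threshold, this inequality and (\ref{upper}) prove
Theorem \ref{main}.

\section{The Hilbert schemes}

In this section we deduce Corollary \ref{hilb}. The passage from the threshold
to the singularities of $B^n$ is the one used in \cite{Sca}.

The Hilbert scheme $X^{[n]}$ is smooth of dimension $2n$ \cite{Fog}. By
Proposition 3.4.2 and Theorem 3.1 of \cite{Hai}, the variety $B^n$ is normal
and Gorenstein, and the projection $\pi:B^n\to X^n$ is the blow-up of
$I_\Delta$. These statements are local, so they hold for every smooth surface.
Write $I_\Delta\OO_{B^n}=\OO(-E)$. The other projection $\psi:B^n\to X^{[n]}$
is finite, and it is the quotient by $\mathfrak{S}_n$.

The subschemes of length $m$ supported at a given point form a family of
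dimension $m-1$ \cite{Bri}. Hence the locus in $B^n$ with at most $n-2$
distinct points has codimension at least $2$. Off this locus, $\pi$ is the
blow-up of a smooth center of codimension $2$, and $\psi$ is ramified exactly
along $E$, with index $2$. Consequently
$$K_{B^n}=\pi^*K_{X^n}+E=\psi^*K_{X^{[n]}}+E,\qquad \psi^*\partial=2E.$$

The first equality gives $A_{B^n}(v)=A_{X^n}(v)-v(I_\Delta)$ for every
divisorial valuation $v$, and this number is an integer. So $B^n$ is log
canonical if and only if $c_n\ge 1$, and canonical if and only if $c_n>1$. We
have $c_n>1$ for $n\le 7$, $c_8=1$, and $c_n\le\gamma_9=16/17$ for $n\ge 9$.
For Gorenstein varieties, canonical singularities are the same as rational
singularities (\cite{KM}, Corollary 5.24).

For a rational number $c>0$ we also have
$$\psi^*\Big(K_{X^{[n]}}+\frac c2\,\partial\Big)=K_{B^n}+(c-1)E=\pi^*K_{X^n}+cE.$$
A pair is log canonical if and only if its crepant pull-back by a finite
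surjective morphism is (\cite{KM}, Proposition 5.20). Thus
$(X^{[n]},\frac c2\partial)$ is log canonical if and only if
$A_{X^n}(v)\ge c\,v(I_\Delta)$ for all $v$, that is, if and only if $c\le c_n$.
This completes the proof of Corollary \ref{hilb}.

\section{Higher dimensions}

We now prove Theorem \ref{asym}. Put $D_l=\binom{l+d}{d}$, and let $k$ be the
least integer with $D_k\ge n$. Then $k=(d!\,n)^{1/d}+O(1)$. We must show that
the threshold is $\frac{d+1}k(1+O(1/k))$. The sum of the $n$ smallest degrees
of monomials in $d$ variables is $\frac{d}{d+1}nk(1+O(1/k))$, and the small
diagonal has codimension $d(n-1)$. So the upper bound follows as in \S 3.

For the lower bound, apply \S 5 with $f=d$. Now $\Lambda=\DD$, and by
(\ref{colength}) and (\ref{infty}),
\begin{equation}\label{int}
A(v)=\int_0^\infty\big(dn-p(r)\big)\,dr,\qquad v(J)=\int_0^\infty S_n'(r)\,dr.
\end{equation}
Fix an irrational $r>0$. Let $e=\mu_n$, and let $V=\bigoplus V_j$ be the span
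of the leading vectors of $P_1,\cdots,P_n$. Then
$W_j(e-\varepsilon)\subset V_j\subset W_j(e)$.

Order the monomials in $Y_1>\cdots>Y_d$ lexicographically. For a space $W$ of
$n$-tuples of forms of degree $|\alpha|$, let $W[\alpha]\subset\kappa^n$ be the
space of coefficients of $Y^\alpha$ in those elements of $W$ which involve no
larger monomial. For $1\le a\le d$, let $U_a\subset\kappa^n$ be the space of
$a$-th components of those elements of $U$ whose components of index greater
than $a$ vanish. These operations preserve symmetry. Put
$$m_\alpha=\dim V_{|\alpha|}[\alpha],\qquad p_a=\dim U_a,\qquad
G_a=\sum_\alpha\alpha_am_\alpha .$$
Then $\sum m_\alpha=n$, $\sum p_a=p(r)$ and $\sum G_a=S_n'(r)$. Denote the unit
vectors of $\nn^d$ by $\mathbf{e}_a$.

\begin{lemma}\label{large}
If $p_a\ge 2$, then $G_a\le(n-p_a)\sqrt{2n/(p_a-1)}$.
\end{lemma}

\begin{proof}
Let $|\alpha|=j$ and $\alpha_a\ge 1$. Taking the largest monomials in Lemma
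\ref{key}, we get
$$U_a*W_j(e)[\alpha]\subset W_{j-1}(e-\varepsilon)[\alpha-\mathbf{e}_a].$$
If $m_\alpha>0$, then $m_{\alpha-\mathbf{e}_a}<n$, and Lemma \ref{cast} gives
$m_{\alpha-\mathbf{e}_a}\ge m_\alpha+p_a-1$. Hence the numbers
$M_l=\sum_{\alpha_a=l}m_\alpha$ satisfy (\ref{gap}) with $p_a$ in place of $p$.

Let $q$ be the largest index with $M_q>0$. We may assume that $q\ge 1$. Then
$M_0\ge p_a$, so $G_a\le q(n-p_a)$. Also $n=\sum M_l\ge(p_a-1)q^2/2$.
\end{proof}

\begin{lemma}\label{small}
For every $a$, we have $G_a\le\binom{k+d+1}{d+1}$.
\end{lemma}

\begin{proof}
Let $h(\sigma)=\#\{l:\mu_l\le\sigma\}=\sum_j\dim W_j(\sigma)$. A partial
derivative lowers the level of a polynomial by at most $r$. If the
corresponding derivative of the leading vector is nonzero, then the level drops
by exactly $r$, and that derivative is the new leading vector. Hence
$$\sum_{\alpha_a\ge l}m_\alpha\le\dim\partial_{Y_a}^{\,l}V\le h(e-lr),$$
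and so $G_a\le\sum_{l\ge 1}h(e-lr)$.

Let $I_\sigma\subset\kappa[y]$ be the reduction of the ideal of polynomials of
level greater than $\sigma$. By Lemma \ref{basis} (1) and (2), it has colength
$h(\sigma)$. Let $\Sigma_\sigma\subset\nn^d$ be the set of exponents of the
monomials outside its initial ideal. The elements of $I_{\sigma+r}$ and their
partial derivatives lie in $I_\sigma$. Since $\kappa$ has characteristic zero,
this implies
$$\Sigma_\sigma+\{0,\mathbf{e}_1,\cdots,\mathbf{e}_d\}\subset\Sigma_{\sigma+r}.$$

By Macaulay's theorem (\cite{BH}, \S 4.2), among sets of monomials of given
degree and cardinality, the lexicographic segment has the fewest multiples in
the next degree. After homogenizing, we conclude that $h(\sigma)\ge D_l$
implies $h(\sigma+r)\ge D_{l+1}$. Now $h(e-r)<n\le D_k$. So
$h(e-lr)<D_{k+1-l}$ for $1\le l\le k+1$, and $h(e-lr)=0$ for larger $l$. Thus
$G_a\le D_0+\cdots+D_k=\binom{k+d+1}{d+1}$.
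\end{proof}

Use Lemma \ref{large} if $p_a-1\ge n^{1-1/d}$, and Lemma \ref{small} otherwise.
For large $n$ we obtain $G_a\le C(n-p_a)$, where
$$C=\max\Big(\sqrt2\,n^{1/(2d)},\ \ \frac{\binom{k+d+1}{d+1}}{n-1-n^{1-1/d}}\Big)
=\frac{k}{d+1}\big(1+O(1/k)\big).$$
Summing over $a$ gives $S_n'(r)\le C(dn-p(r))$. By (\ref{int}), it follows that
$v(J)\le C\,A(v)$. This proves Theorem \ref{asym}.

\begin{remark}
The estimate of Lemma \ref{cast} is the growth rate of spaces of functions on
a curve. On a surface only one coordinate is left unthickened, and this rate is
enough to give the exact threshold. For $d\ge 3$ our argument combines it with
the coarser Lemma \ref{small}, and it does not determine the exact threshold of
$J_{n,d}$.
\end{remark}

\begin{thebibliography}{EKL}

\bibitem[BH]{BH}
W.~Bruns and J.~Herzog.
\newblock Cohen--Macaulay rings.
\newblock Cambridge University Press, 1993.

\bibitem[Bri]{Bri}
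J.~Brian\c{c}on.
\newblock Description de $\mathrm{Hilb}^n\,\cc\{x,y\}$.
\newblock {\em Invent. Math.} 41, 1977.
\newblock Pages 45--89.

\bibitem[EKL]{EKL}
L.~Ein, O.~K\"uchle and R.~Lazarsfeld.
\newblock Local positivity of ample line bundles.
\newblock {\em J. Differential Geom.} 42, 1995.
\newblock Pages 193--219.

\bibitem[ES]{ES}
T.~Ekedahl and R.~Skjelnes.
\newblock Recovering the good component of the Hilbert scheme.
\newblock {\em Ann. Math.} 179, 2014.
\newblock Pages 805--841.

\bibitem[Fog]{Fog}
J.~Fogarty.
\newblock Algebraic families on an algebraic surface.
\newblock {\em Amer. J. Math.} 90, 1968.
\newblock Pages 511--521.

\bibitem[Hai]{Hai}
M.~Haiman.
\newblock Hilbert schemes, polygraphs and the Macdonald positivity conjecture.
\newblock {\em J. Amer. Math. Soc.} 14, 2001.
\newblock Pages 941--1006.

\bibitem[Har]{Har}
J.~Harris.
\newblock The genus of space curves.
\newblock {\em Math. Ann.} 249, 1980.
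\newblock Pages 191--204.

\bibitem[KM]{KM}
J.~Koll\'ar and S.~Mori.
\newblock Birational geometry of algebraic varieties.
\newblock Cambridge University Press, 1998.

\bibitem[Kol]{Kol}
J.~Koll\'ar.
\newblock Lectures on resolution of singularities.
\newblock Princeton University Press, 2007.

\bibitem[Mus]{Mus}
M.~Musta\c{t}\u{a}.
\newblock Multiplier ideals of hyperplane arrangements.
\newblock {\em Trans. Amer. Math. Soc.} 358, 2006.
\newblock Pages 5015--5023.

\bibitem[Pro]{Pro}
Yu.~Prokhorov.
\newblock Blow-ups of canonical singularities.
\newblock In {\em Algebra (Moscow, 1998)}, de Gruyter, 2000.
\newblock Pages 301--317.

\bibitem[Sca]{Sca}
L.~Scala.
\newblock Singularities of the isospectral Hilbert scheme.
\newblock Preprint, arXiv:1510.03071.

\end{thebibliography}
\end{document}
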